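\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{An improved uncertainty principle over all fields\\ and cyclic codes of prime length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uncertainty principle says that a nonzero function $f$ on $\Z_p$ satisfies $|\supp f|\,|\supp \widehat f|\geq p$. For prime $p$ a far stronger inequality holds in characteristic zero. In positive characteristic, the best known improvement for supports of size about $\sqrt p$ was a factor of $2$. In this paper, the inequality is improved by a factor $c\min\{t,(\log p)^{1/10}\}$, where $t$ is the size of the smaller support and $c>0$ depends neither on $p$ nor on the field. If there are infinitely many Mersenne primes, then the largest function that can replace $(\log p)^{1/10}$ is still bounded by a power of $\log p$. As a consequence, every constacyclic $[p,k,d]$ code over a field of characteristic other than $p$ is shown to satisfy $d+k\geq c\sqrt p\,(\log p)^{1/16}$.
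\end{abstract}

\section{Introduction}

Let $p$ be a prime and $\Z_p=\Z/p\Z$. Let $\F$ be a field of characteristic other than $p$ that contains a primitive $p$-th root of unity $\zeta$. The {\it Fourier transform} of $f:\Z_p\to\F$ is
$$
\widehat f(y)=\sum_{x\in\Z_p}f(x)\zeta^{-xy}.
$$
The {\it support} $\supp f$ is the set of points at which $f$ is nonzero. For $f\neq 0$, put
\begin{equation}\label{eq:def}
E=\supp f,\qquad S=\supp\widehat f,\qquad t=\min\{|E|,|S|\},\qquad K=\frac{|E|\,|S|}{p}.
\end{equation}
The {\it uncertainty principle} of Donoho and Stark \cite{DS} is the inequality $K\geq1$. It holds over every such field. The cyclic shifts of $f$ span a cyclic code of dimension $|S|$, in which $f$ has weight $|E|$. So the principle also says that $dk\geq p$ for every cyclic code of length $p$, dimension $k\geq 1$ and minimum distance $d$. It implies the square-root bound $|E|+|S|\geq2\sqrt p$.

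In a cyclic group of composite order, the indicator function of a proper nontrivial subgroup gives equality, so one expects prime order to give more. In characteristic zero, Tao \cite{Tao} proved that $|E|+|S|\geq p+1$. This fails in positive characteristic \cite{GGI,BS}. Evra, Kowalski and Lubotzky \cite{EKL} showed that a weak form of it over a finite field would yield asymptotically good cyclic codes. The question of how far $K\geq1$ can be strengthened in positive characteristic is raised in \cite{QRS} and is also studied in \cite{BS,FHX}.

The known answers are of two kinds. When one support is very small, the other contains almost every point. Quader, Russell and Sundaram \cite{QRS} proved this for bounded or slowly growing $t$, and bounds on the number of roots of sparse polynomials \cite{CFKLLS,Kelley} give it for $t=o(\log p)$. For supports of arbitrary size, Goldstein, Guralnick and Isaacs \cite{GGI} proved that $(|E|+1)|S|\geq 2p$ if $|E|<p$. The same factor $2$ follows from the BCH bound and Shakan's theorem \cite{Shakan} on gaps in dilates of a set. A larger factor from the BCH bound alone would need longer gaps, and for sets of size $\sqrt p$ this is an open problem in Green's list \cite{Green}. To our knowledge, it was not known whether $K$ can stay bounded while $|E|$ and $|S|$ both have order $\sqrt p$. Table \ref{tab} compares the earlier bounds with those proved here.

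\begin{table}[ht]
\begin{center}
\caption{Lower bounds on $K$ that hold in every characteristic other than $p$}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
Range & Lower bound on $K$ & Reference\\ \hline
all $t$ & $1$ & \cite{DS}\\ \hline
$t\to\infty$ & $2-o(1)$ & \cite{GGI,Shakan}\\ \hline
$t=o(\log p)$ & $(1-o(1))\,t$ & \cite{CFKLLS,Kelley,QRS}\\ \hline
$t\geq2$ & $\min\{t/4,\ (\log p/(12\log t))^{1/2}\}$ & Theorem \ref{thm:small}\\ \hline
all $t$ & $c\,(\log t)^{1/8}$ & Theorem \ref{thm:large}\\ \hline
all $t$ & $c\min\{t,(\log p)^{1/10}\}$ & Theorem \ref{thm:main}\\ \hline
\end{tabular}
\end{center}
\end{table}

This paper has two aims:
\begin{enumerate}
\item Decide whether $K$ tends to infinity with $t$, uniformly in $p$ and $\F$, and bound the rate of growth.
\item Derive the consequences for the parameters of cyclic and constacyclic codes of prime length.
\end{enumerate}
The results obtained are these:
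\begin{enumerate}
\item The answer is yes, and $K\geq c\min\{t,(\log p)^{1/10}\}$. For Mersenne primes, no inequality of this form holds with a function that outgrows every power of $\log p$.
\item Every constacyclic $[p,k,d]$ code in characteristic other than $p$ satisfies $d+k\geq c\sqrt p\,(\log p)^{1/16}$. For fixed $q$ and almost all primes $p$, every $q$-ary cyclic $[p,k,d]$ code with $k\geq2$ satisfies $dk\geq cp\log d$.
\end{enumerate}

The proofs start from the observation behind the shift bound of van Lint and Wilson \cite{LW}, which was applied to the uncertainty principle in \cite{GGI,FHX}. If the support of a shift of $f$ is not covered by the supports of some other shifts, then it is linearly independent of them. We apply this to random shifts and find that a small $K$ forces additive structure on both $E$ and $S$. The Balog--Szemer\'edi--Gowers theorem and a theorem of Sanders \cite{Sanders} turn this structure into arithmetic progressions. The progressions for $E$ give many shifts whose supports have a small union, and a progression for $S$ shows that these shifts span too large a space.

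Section \ref{sec2} fixes notation and collects the known results that are needed. Section \ref{sec3} gives a first lower bound on $K$, which is strong when $t$ is small. Section \ref{sec4} gives a second lower bound, which is strong when $t$ is large, and combines the two. Section \ref{sec5} applies these bounds to codes. Section \ref{sec6} lists what was proved and what remains open.

\section{Preliminaries}\label{sec2}

Throughout, $f:\Z_p\to\F$ is nonzero and $E,S,t,K$ are as in (\ref{eq:def}). Logarithms are natural. The letters $c$ and $C$ denote positive absolute constants that may change between statements. The transform of $\widehat f$ is $x\mapsto pf(-x)$. Hence replacing $f$ by $\widehat f$ replaces $(E,S)$ by $(S,-E)$ and leaves $t$ and $K$ unchanged.

For $v\in\Z_p\setminus\{0\}$ and $1\leq\ell\leq p$, write $P(v,\ell)=\{0,v,\ldots,(\ell-1)v\}$. A {\it progression with $\ell$ terms} is a translate of such a set. For $A,B\subseteq\Z_p$, the sets $A+B$ and $A-B$ are the sumset and the difference set, $nA$ is the sum of $n$ copies of $A$, and $x\cdot A=\{xa:a\in A\}$. The {\it additive energy} is
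$$
\En(A,B)=|\{(a,b,a',b')\in A\times B\times A\times B:\ a+b=a'+b'\}|,\qquad \En(A)=\En(A,A).
$$

Let $f_a(x)=f(x-a)$. This function has support $E+a$ and transform $y\mapsto\zeta^{-ay}\widehat f(y)$. Let $\C_S$ be the space of functions whose transform vanishes outside $S$. It contains every $f_a$, and the functions $x\mapsto\zeta^{xy}$ with $y\in S$ form a basis of it.

The first lemma collects forms of the BCH bound.

\begin{lemma}\label{lem:bch}
The following statements are true.
\begin{enumerate}
\item If $A\subseteq\Z_p$ is nonempty and $P$ is a progression with $|A|$ terms, then the functions $f_a$ with $a\in A$ span a space of dimension at least $|P\cap S|$.
\item If $I$ is a set of $|S|$ consecutive residues, then the functions $f_a$ with $a\in I$ form a basis of $\C_S$, and no nonzero member of $\C_S$ vanishes on $I$.
\item If every member of a subspace $V\subseteq\C_S$ vanishes outside $T$, then $\dim V\leq|T|\,|S|/p$. In particular, $K\geq1$.
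\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=b+P(v,|A|)$. The matrix $(\zeta^{ay})_{a\in A,\,y\in P}$ has entries $\zeta^{ab}(\zeta^{av})^i$. Up to scaling the rows, it is a Vandermonde matrix. Its nodes $\zeta^{av}$ are distinct because $p$ is prime, so it is nonsingular. The same holds with $\zeta^{-1}$ in place of $\zeta$.

1. In the matrix $(\zeta^{-ay}\widehat f(y))_{a\in A,\,y\in\Z_p}$, the columns indexed by $P\cap S$ are linearly independent. The rows are the transforms of the $f_a$.

2. The matrices $(\zeta^{\pm xy})_{x\in I,\,y\in S}$ are nonsingular, which gives both claims.

3. The average of $|I\cap T|$ over the $p$ translates $I$ of $P(1,|S|)$ is $|T|\,|S|/p$. Choose $I$ for which it is at most this average. By Part 2, restriction to $I\cap T$ is injective on $V$. The last claim is the case $V=\F f$.
\end{proof}

The next lemma is a version of the root bound in \cite{CFKLLS,Kelley}. We include their short argument.

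\begin{lemma}\label{lem:dirichlet}
If $g:\Z_p\to\F$ is nonzero and $|\supp\widehat g|\leq r$, then $g$ has at most $4p^{1-1/r}$ zeros.
\end{lemma}

\begin{proof}
Write $g(x)=\sum_{i=1}^{r'} b_i\zeta^{xy_i}$ with $r'\leq r$, distinct $y_i$ and nonzero $b_i$. Let $M=\lceil p^{1/r}\rceil-1$. Then $M^{r'}<p$ and $M\geq p^{1/r}/2$. Cut $[0,p)^{r'}$ into $M^{r'}$ boxes of side $p/M$. Two of the vectors $(vy_i\bmod p)_i$, $v\in\Z_p$, lie in the same box. Subtracting them gives $v\neq0$ and integers $n_i\equiv vy_i\pmod p$ with $|n_i|<p/M$. The $n_i$ are distinct. So $g(vx)=\sum_i b_i(\zeta^{x})^{n_i}$ is a nonzero Laurent polynomial in $\zeta^x$, and it has at most $2p/M$ zeros.
\end{proof}

Four results from additive combinatorics are used without proof. All sets in them are nonempty subsets of $\Z_p$.

\begin{lemma}\label{lem:bsg}
{\rm (Balog--Szemer\'edi--Gowers, \cite[Theorem 2.29]{TV})}
Let $\kappa,\kappa'\geq1$ and $G\subseteq A\times B$. Suppose that $|G|\geq|A||B|/\kappa$ and $|\{a+b:(a,b)\in G\}|\leq\kappa'(|A||B|)^{1/2}$. Then there are $A'\subseteq A$ and $B'\subseteq B$ with
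$$
|A'|\geq\frac{|A|}{C\kappa},\qquad |B'|\geq\frac{|B|}{C\kappa},\qquad |A'+B'|\leq(2\kappa\kappa')^C(|A||B|)^{1/2}.
$$
\end{lemma}

\begin{lemma}\label{lem:pr}
{\rm (Pl\"unnecke--Ruzsa, \cite[Section 6.5]{TV})}
If $|A+B|\leq\kappa|B|$, then $|nA-n'A|\leq\kappa^{n+n'}|B|$ for all integers $n,n'\geq0$.
\end{lemma}

\begin{lemma}\label{lem:sanders}
{\rm (Sanders, \cite[Theorem 1.1]{Sanders})}
Let $\lambda\geq1$ and $|A+A|\leq e^\lambda|A|$. Then $2A-2A$ contains a set $M$ with $|M|\geq e^{-C\lambda^7}|A|$ that is the sum of a subgroup and at most $C\lambda^6$ progressions.
\end{lemma}

The subgroup in Lemma \ref{lem:sanders} is $\{0\}$ or $\Z_p$. In both cases $M$ contains a progression with at least $|M|^{1/(C\lambda^6)}$ terms. Therefore
\begin{equation}\label{eq:ap}
2A-2A\ \text{ contains a progression with at least }\ e^{-\lambda}|A|^{1/(C\lambda^6)}\ \text{ terms.}
\end{equation}

The last result is needed only for Theorem \ref{thm:qary}.

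\begin{lemma}\label{lem:bourgain}
{\rm (Bourgain, \cite[Theorem C]{Bourgain})}
If $0\notin X$, $|X|\leq|A|$ and $|X||A|\leq p$, then $\sum_{x\in X}\En(A,x\cdot A)\leq C|A|^3|X|^{1-c}$.
\end{lemma}

\section{The first lower bound}\label{sec3}

In this section, we construct a large set on which $\C_S$ has small dimension, and then apply Lemma \ref{lem:dirichlet}. For $U\subseteq\Z_p$, let $r(U)$ be the dimension of the space of restrictions to $U$ of the members of $\C_S$. The construction repeats the following step.

\begin{lemma}\label{lem:step}
If $r(U)\geq1$, then there is $U'\subseteq U$ with $r(U')<r(U)$ and $|U'|\geq(1-K/r(U))|U|$.
\end{lemma}

\begin{proof}
Let $N$ be the set of $a\in\Z_p$ such that $f_a$ does not vanish identically on $U$. By Part 2 of Lemma \ref{lem:bch}, any $|S|$ consecutive residues include at least $r(U)$ elements of $N$. Averaging gives $|N|\geq r(U)p/|S|$. Since $\sum_a|U\cap(E+a)|=|U||E|$, some $a\in N$ satisfies
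$$
|U\cap(E+a)|\leq\frac{|U||E||S|}{r(U)p}=\frac{K|U|}{r(U)}.
$$
Put $U'=U\setminus(E+a)$. The function $f_a$ vanishes on $U'$ but not on $U$, so $r(U')<r(U)$.
\end{proof}

Iterating Lemma \ref{lem:step} gives the first bound.

\begin{theorem}\label{thm:small}
If $K\leq t/4$, then $\log p\leq12K^2\log t$.
\end{theorem}

\begin{proof}
By symmetry, assume that $|S|=t$. Let $R=\lceil2K\rceil$. Since $K\geq1$, we have $t\geq4$, $R+1\leq t$ and $R+1\leq4K$.

Start from $U=\Z_p$, which has $r(U)=t$, and apply Lemma \ref{lem:step} as long as $r(U)>R$. The values of $r(U)$ at which it is applied are distinct integers in $(R,t]$. Since $1-z\geq e^{-2z}$ for $0\leq z\leq1/2$, the final set satisfies $r(U)\leq R$ and
$$
|U|\geq p\prod_{r=R+1}^{t}\Big(1-\frac Kr\Big)\geq p\exp\Big(-2K\sum_{r=2}^t\frac1r\Big)\geq p\,t^{-2K}.
$$

Choose $R+1$ elements $y\in S$. The functions $x\mapsto\zeta^{xy}$ are linearly dependent on $U$. So a nonzero function whose transform has at most $R+1$ nonzero values vanishes on $U$. By Lemma \ref{lem:dirichlet}, $|U|\leq4p^{1-1/(R+1)}$. Comparing the two bounds on $|U|$ gives
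$$
\log p\leq(R+1)(2K\log t+\log4)\leq12K^2\log t.\qedhere
$$
\end{proof}

Theorem \ref{thm:small} says nothing when $t\geq p^{1/12}$. That range needs a different argument.

\section{The second lower bound}\label{sec4}

In this section, we show that a small $K$ forces additive structure on $E$ and on $S$, and that the two structures are incompatible. For $h\in\Z_p$, define
$$
\phi(h)=\frac{|E\cap(E+h)|}{|E|}.
$$
Thus $0\leq\phi(h)=\phi(-h)\leq\phi(0)=1$. Random shifts give the following inequality.

\begin{lemma}\label{lem:moment}
If $|E|\leq p/2$, then every nonempty $Y\subseteq E$ satisfies
$$
\frac1{|Y|^2}\sum_{y,y'\in Y}e^{16K\phi(y-y')}\geq4.
$$
\end{lemma}

\begin{proof}
Let $w=|E|/p$ and $n=4|S|$, so that $nw=4K$. Choose $a_1,\ldots,a_{n+1}\in\Z_p$ independently and uniformly. For $0\leq i\leq n$, let $\pi_i$ be the probability of the event
$$
E+a_{i+1}\not\subseteq(E+a_1)\cup\cdots\cup(E+a_i).
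$$
When this event occurs, $f_{a_{i+1}}$ is not in the span of $f_{a_1},\ldots,f_{a_i}$. As $\dim\C_S=|S|$, at most $|S|$ of these events occur together. Hence $\sum_i\pi_i\leq|S|$. Translating by $-a_{i+1}$ shows that $\pi_i$ is the probability that $i$ independent uniform translates of $E$ fail to cover $E$. So $\pi_i$ is nonincreasing in $i$, and $\pi_n\leq|S|/(n+1)\leq1/4$.

Let $Z$ be the number of points of $Y$ outside $(E+a_1)\cup\cdots\cup(E+a_n)$. Then $\Pr(Z>0)\leq\pi_n\leq1/4$ and $\mathbb{E}Z=|Y|(1-w)^n$. Two points $y,y'$, possibly equal, both lie outside $E+a_1$ with probability
$$
1-2w+w\phi(y-y')\leq(1-w)^2\big(1+4w\phi(y-y')\big),
$$
where we used $w\leq1/2$. It follows that
$$
\mathbb{E}Z^2\leq(1-w)^{2n}\sum_{y,y'\in Y}e^{16K\phi(y-y')}.
$$
The Cauchy--Schwarz inequality $(\mathbb{E}Z)^2\leq\Pr(Z>0)\,\mathbb{E}Z^2$ now gives the claim.
\end{proof}

Two choices of $Y$ will be used.

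\begin{lemma}\label{lem:cover}
Let $|E|\leq p/2$. Put $\epsilon=1/(16K)$ and $H=\{h:\phi(h)>\epsilon\}$. Then:
\begin{enumerate}
\item $\En(E)\geq e^{-16K}|E|^3$.
\item There is a set $Y$ with $|Y|\leq e^{16K}$ and $E\subseteq Y+H$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By convexity, $e^{16K\phi}\leq1+e^{16K}\phi$ for $0\leq\phi\leq1$. Also $\sum_{y,y'\in E}\phi(y-y')=\En(E)/|E|$. Apply Lemma \ref{lem:moment} with $Y=E$.

2. Let $Y\subseteq E$ be maximal subject to $y-y'\notin H$ for all distinct $y,y'\in Y$. Since $0\in H$, maximality gives $E\subseteq Y+H$. Lemma \ref{lem:moment} gives $4\leq e+e^{16K}/|Y|$, so $|Y|\leq e^{16K}$.
\end{proof}

The next lemma splits $E$ into a negligible part and a few pieces, each of which grows little when a long progression is added to it. Different pieces may need different common differences. It matters later that the number of pieces is linear in $K$.

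\begin{lemma}\label{lem:structure}
For every $\beta\geq1$ there is a constant $C_\beta\geq1$, depending only on $\beta$, with the following property. If $|E|\leq p/2$, then $E=X_0\cup X_1\cup\cdots\cup X_j$, where
\begin{enumerate}
\item $1\leq j\leq C_\beta K$ and $|X_0|\leq e^{-\beta K}|E|$;
\item for each $1\leq i\leq j$ there is $v_i\neq0$ such that
$$
|X_i+P(v_i,\ell)|\leq e^{C_\beta K}|E|\qquad\text{whenever}\qquad1\leq\ell\leq e^{-C_\beta K}|E|^{1/(C_\beta K^6)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $\beta$. Let $\epsilon,H,Y$ be as in Lemma \ref{lem:cover}. For $A\subseteq E$ and $\theta>0$, define
$$
B(A,\theta)=\{h\in\Z_p:\ |(A+h)\cap E|\geq\theta|E|\}.
$$
Since $\sum_h|(A+h)\cap E|=|A||E|$, we have $|B(A,\theta)|\leq|A|/\theta$.

{\it Step 1: Removing one structured subset.} Suppose that $R\subseteq E$ and that $B=B(R,\epsilon/2)$ satisfies
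\begin{equation}\label{eq:big}
|B|>e^{-(\beta+16)K}|E|.
\end{equation}
Then $B$ is nonempty, so $|R|\geq\epsilon|E|/2$. Also $|B|\leq2|E|/\epsilon$. Thus $|R|$ and $|B|$ are both within a factor $e^{O(K)}$ of $|E|$.

Let $G=\{(a,h)\in R\times B:a+h\in E\}$. Then $|G|\geq\epsilon|E||B|/2=|R||B|/\kappa$, where $\kappa=2|R|/(\epsilon|E|)$ lies between $1$ and $32K$. All sums along $G$ lie in $E$. So Lemma \ref{lem:bsg} applies with $\kappa'=e^{O(K)}$. It gives $A\subseteq R$ and $B'\subseteq B$ with
$$
|A|\geq\frac{|R|}{C\kappa}=\frac{|E|}{32CK},\qquad|B'|\geq e^{-O(K)}|E|,\qquad|A+B'|\leq e^{O(K)}|E|.
$$
By Lemma \ref{lem:pr},
\begin{equation}\label{eq:small}
|A+A|\leq e^{O(K)}|A|\qquad\text{and}\qquad|3A-3A|\leq e^{O(K)}|E|.
\end{equation}
By (\ref{eq:ap}), the set $2A-2A$ contains a progression with at least $e^{-O(K)}|E|^{1/O(K^6)}$ terms.

{\it Step 2: Iteration.} Start with $R=E$. As long as (\ref{eq:big}) holds, remove from $R$ the set $A$ found in Step 1. At least one set is removed, because $H\subseteq B(E,\epsilon/2)$ and $|H|\geq e^{-16K}|E|$. Each removed set has at least $|E|/(32CK)$ elements. So the process ends with a partition
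$$
E=R\cup A_1\cup\cdots\cup A_j,\qquad1\leq j=O(K),
$$
in which $R$ violates (\ref{eq:big}). Let $v_i$ be the common difference of the progression found in $2A_i-2A_i$.

{\it Step 3: Covering $E$.} Put $B_0=B(R,\epsilon/2)$ and $B_i=B(A_i,\epsilon/(2j))$ for $1\leq i\leq j$. If $h\in H$, then $|(E+h)\cap E|>\epsilon|E|$, and the partition shows that $h$ lies in some $B_i$ with $0\leq i\leq j$. Hence the sets $X_i=E\cap(Y+B_i)$ cover $E$. Moreover, $|X_0|\leq|Y||B_0|\leq e^{-\beta K}|E|$.

Fix $i\geq1$. Choose a maximal set $D\subseteq B_i$ such that the translates $A_i+h$, $h\in D$, are pairwise disjoint. Each contains at least $\epsilon|E|/(2j)$ points of $E$, so $|D|\leq2j/\epsilon$. By maximality, $B_i\subseteq D+A_i-A_i$. If $2A_i-2A_i$ contains a translate of $P(v_i,\ell)$, then (\ref{eq:small}) gives
$$
|X_i+P(v_i,\ell)|\leq|Y|\,|D|\,|3A_i-3A_i|\leq e^{O(K)}|E|.
$$
The lemma follows by taking $C_\beta$ large enough.
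\end{proof}

Applying Lemma \ref{lem:structure} to both $f$ and $\widehat f$ gives the second bound.

\begin{theorem}\label{thm:large}
There is an absolute constant $C_*$ such that $\log t\leq C_*K^8$.
\end{theorem}

\begin{proof}
Suppose that $\log t>C_*K^8$, where $C_*\geq2$ is fixed below. Then $t\geq2K$. Since $|E|/p=K/|S|$ and $|S|/p=K/|E|$, both $E$ and $S$ have at most $p/2$ elements. We use the inequality $2z<e^z$ several times.

{\it Step 1: $S$ is dense in a long progression.} Apply Lemma \ref{lem:structure} to $\widehat f$ with $\beta=1$. The exceptional part contains at most half of $S$. So one of the other pieces, say $X\subseteq S$ with common difference $v$, has
$$
|X|\geq\frac{|S|}{2C_1K}\geq e^{-C_1K}|S|.
$$
Put $\gamma=e^{-2C_1K}$ and $\ell_1=e^{-C_1K}t^{1/(C_1K^6)}$, and let $1\leq\ell\leq\ell_1$. We have
$$
\sum_{z\in\Z_p}|X\cap(z-P(v,\ell))|=\ell|X|.
$$
Only the terms with $z\in X+P(v,\ell)$ are nonzero, and there are at most $e^{C_1K}|S|$ of them. Therefore
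\begin{equation}\label{eq:dense}
\text{some progression with $\ell$ terms contains at least $\gamma\ell$ elements of $S$.}
\end{equation}

{\it Step 2: A set of shifts.} Apply Lemma \ref{lem:structure} to $f$ with $\beta=2C_1+1$. Let $X_0,\ldots,X_j$ and $v_1,\ldots,v_j$ be the resulting sets and differences, and put
$$
L=\big\lceil e^{(2C_\beta+\beta)K}\big\rceil.
$$
Both $C_1$ and $C_\beta$ are absolute constants, so $\log L=O(K)$ and $j\log L=O(K^2)$. On the other hand, $\log t/K^6>C_*K^2$. Hence $C_*$ can be fixed so large that
\begin{equation}\label{eq:room}
3L\leq e^{-C_\beta K}t^{1/(C_\beta K^6)}\qquad\text{and}\qquad L^j\leq\ell_1.
\end{equation}
Define
$$
A=P(v_1,L)+\cdots+P(v_j,L),
$$
and let $V$ be the span of the functions $f_a$ with $a\in A$. Since $|A|\leq L^j\leq\ell_1$, we may take $\ell=|A|$ in (\ref{eq:dense}). Part 1 of Lemma \ref{lem:bch} then gives
\begin{equation}\label{eq:lower}
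\dim V\geq\gamma|A|.
\end{equation}

{\it Step 3: The supports of these shifts have a small union.} Fix $1\leq i\leq j$ and write $A=A'+P(v_i,L)$. Choose a maximal set $D\subseteq A'$ such that the translates $z+P(v_i,L)$, $z\in D$, are pairwise disjoint. These translates lie in $A$, so $|D|\leq|A|/L$. By maximality, $A'\subseteq D+P(v_i,L)-P(v_i,L)$. Thus $A$ is covered by $|D|$ translates of $P(v_i,3L)$. By (\ref{eq:room}) and Lemma \ref{lem:structure},
$$
|X_i+A|\leq\frac{|A|}{L}\,e^{C_\beta K}|E|.
$$
Adding these bounds and the trivial bound $|X_0+A|\leq|X_0||A|$, we obtain
$$
|E+A|\leq|A||E|\Big(e^{-\beta K}+\frac{C_\beta K\,e^{C_\beta K}}{L}\Big)\leq2e^{-\beta K}|A||E|.
$$
Every member of $V$ vanishes outside $E+A$. So Part 3 of Lemma \ref{lem:bch} gives
$$
\dim V\leq\frac{|E+A|\,|S|}{p}\leq2Ke^{-\beta K}|A|=2Ke^{-K}\gamma|A|<\gamma|A|.
$$
This contradicts (\ref{eq:lower}).
\end{proof}

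The two lower bounds together give the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $p$ be a prime and let $\F$ be a field of characteristic other than $p$ containing a primitive $p$-th root of unity. Then every nonzero $f:\Z_p\to\F$ satisfies
\begin{equation}\label{eq:product}
|\supp f|\,|\supp\widehat f|\geq c\,p\,\min\big\{|\supp f|,\ |\supp\widehat f|,\ (\log p)^{1/10}\big\}
\end{equation}
and
\begin{equation}\label{eq:sum}
|\supp f|+|\supp\widehat f|\geq c\sqrt p\,(\log p)^{1/16}.
\end{equation}
\end{theorem}

\begin{proof}
If $K>t/4$, then (\ref{eq:product}) holds. Otherwise Theorems \ref{thm:small} and \ref{thm:large} give
$$
\log p\leq12K^2\log t\leq12C_*K^{10},
$$
and (\ref{eq:product}) holds again.

If $t\leq p^{1/4}$, then $K\geq1$ shows that the larger support has at least $p^{3/4}$ elements, which implies (\ref{eq:sum}). If $t>p^{1/4}$, then $K^8\geq(\log p)/(4C_*)$ by Theorem \ref{thm:large}. Now (\ref{eq:sum}) follows from $|E|+|S|\geq2\sqrt{Kp}$.
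\end{proof}

The supports must appear in the minimum in (\ref{eq:product}), since $K\leq t$ always. Minimum weight words of Reed--Muller codes show how large the third term can be.

\begin{example}\label{ex:rm}
Let $p=2^m-1$ be prime and $\F=\gf(2^m)$, so that $\zeta$ generates $\F^*$. Let $\Tr$ be the trace to $\gf(2)$, and let $\alpha_1,\ldots,\alpha_n\in\F$ be linearly independent over $\gf(2)$. Put
$$
f(x)=\prod_{i=1}^n\Tr(\alpha_i\zeta^x).
$$
Then $|E|=2^{m-n}$. Expanding the traces shows that each element of $S$ is a sum of $n$ powers of $2$ modulo $p$, so $|S|\leq m^n$. For fixed $n$ and large $m$, we thus have $t=|S|$ and $K\leq2^{1-n}t$.

Suppose that $K\geq c\min\{t,g(p)\}$ always holds, for some constant $c>0$ and some function $g$. Choose $n$ with $2^{1-n}<c$. Then $K<ct$ in this example, so $g(p)\leq K/c<m^n$ for every large Mersenne prime $p$. Hence, if there are infinitely many Mersenne primes, the term $(\log p)^{1/10}$ in (\ref{eq:product}) cannot be replaced by a function that outgrows every power of $\log p$.
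\end{example}

\section{The parameters of cyclic codes of prime length}\label{sec5}

A {\it $\lambda$-constacyclic code} of length $p$ over a field $\F_0$, where $\lambda\in\F_0^*$, is an ideal of $\F_0[X]/(X^p-\lambda)$. It is {\it cyclic} if $\lambda=1$. The field $\F_0$ need not contain any nontrivial $p$-th root of unity. Theorem \ref{thm:main} has the following form for these codes.

\begin{theorem}\label{thm:codes}
Every nonzero constacyclic $[p,k,d]$ code over a field of characteristic other than $p$ satisfies
$$
dk\geq c\,p\min\{d,\,k,\,(\log p)^{1/10}\}\qquad\text{and}\qquad d+k\geq c\sqrt p\,(\log p)^{1/16}.
$$
\end{theorem}

\begin{proof}
Extend scalars to the algebraic closure $\F$ of $\F_0$, and choose $\mu\in\F$ with $\mu^p=\lambda$. The substitution $X\mapsto\mu X$ preserves weights and maps the extended code onto a cyclic code of dimension $k$. Let $f$ be the image of a codeword of weight $d$. Then $|E|=d$. The shifts of $f$ span a space of dimension $|S|$ by Lemma \ref{lem:bch}, so $|S|\leq k$. Now (\ref{eq:sum}) gives the second inequality. For the first, (\ref{eq:product}) gives
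$$
d\geq cp\min\Big\{\frac d{|S|},\,1,\,\frac{(\log p)^{1/10}}{|S|}\Big\}\geq cp\min\Big\{\frac dk,\,1,\,\frac{(\log p)^{1/10}}{k}\Big\}.\qedhere
$$
\end{proof}

For a cyclic code over $\gf(q)$, the set $S$ is a union of $q$-cyclotomic cosets. When these cosets are large, $S$ has small additive energy, and the gain is a full logarithm.

\begin{theorem}\label{thm:qary}
Let $q$ be a prime power not divisible by $p$, and let $m$ be the multiplicative order of $q$ modulo $p$. Every $q$-ary cyclic $[p,k,d]$ code with $k\geq2$ satisfies
$$
dk\geq c\,p\log\min\{m,d\}.
$$
\end{theorem}

\begin{proof}
Let $f$ be a codeword of weight $d$, take $\F=\gf(q^m)$, and put $z=\min\{m,d\}$. Since $\widehat f(qy)=\widehat f(y)^q$, we have $q\cdot S=S$. Every nonzero cyclotomic coset has $m$ elements, so $k\geq2$ implies $k\geq m$. If $S=\{0\}$, then $d=p$ and the claim is clear. So assume that $|S|\geq m$. As $dk\geq Kp$, it suffices to prove that $K\geq c\log z$.

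This holds if $K\geq\sqrt d/2$. Otherwise $p/|S|=d/K>2\sqrt d$, and in particular $|S|\leq p/2$. Let $X$ consist of $\lceil\sqrt z\,\rceil$ distinct powers of $q$ modulo $p$. Then $|X|\leq m\leq|S|$ and $|X||S|\leq p$, and $x\cdot S=S$ for all $x\in X$. By Lemma \ref{lem:bourgain}, $\En(S)\leq Cz^{-c/2}|S|^3$. Part 1 of Lemma \ref{lem:cover}, applied to $\widehat f$, gives $\En(S)\geq e^{-16K}|S|^3$. Hence $16K+\log C\geq(c/2)\log z$. Since $K\geq1$, the claim follows with a smaller constant.
\end{proof}

Fix $q$. Every prime $p\leq x$ with $m<p^{1/3}$ divides $\prod_{i\leq x^{1/3}}(q^i-1)$, so there are only $O(x^{2/3}\log q)$ such primes. For all other primes $\log m\geq\frac13\log d$. Hence, for almost all primes $p$, Theorem \ref{thm:qary} gives $dk\geq cp\log d$.

\section{Concluding remarks}\label{sec6}

The uncertainty principle for groups of prime order was strengthened by a factor that grows with the smaller support, uniformly over all fields of characteristic other than $p$. The results can be summarized in three points.
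\begin{enumerate}
\item The product of the two support sizes is at least $cp(\log t)^{1/8}$, and at least $cp\min\{t,(\log p)^{1/10}\}$. In the second inequality, Mersenne primes rule out any gain beyond a power of $\log p$.
\item The sum of the two support sizes, and the sum $d+k$ for a constacyclic code of prime length, exceed the square-root bound by a factor of order at least $(\log p)^{1/16}$.
\item For fixed $q$ and almost all prime lengths, $q$-ary cyclic codes of dimension at least $2$ satisfy $dk\geq cp\log d$.
\end{enumerate}
The exponents $1/8$, $1/10$ and $1/16$ are unlikely to be optimal. Most of the loss comes from Lemma \ref{lem:sanders}. The bounds are far too weak to decide whether asymptotically good cyclic codes exist, and they do not answer the question about gaps in dilates from \cite{Green}. We also know no example with $t$ of order $\sqrt p$ and $K\leq p^{o(1)}$. It remains open whether $K$ is at least a fixed power of $p$ in that range.

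\end{document}
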